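\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\var}{{\mathbb P_\Sigma}}
\newcommand{\NS}{\operatorname{NS}_{\C}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\coker}{\operatorname{coker}}

\begin{document}
\title[Picard number of surfaces in toric 3-folds]{Picard number of surfaces
in toric 3-folds:\\[5pt] a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the Noether--Lefschetz theorems of Bruzzo and Grassi
for surfaces in complete simplicial toric 3-folds. Their infinitesimal
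criterion reduces to a dimension count. Their theorem on K3 surfaces is proved
without Hodge theory, by expanding a period in a geometric series on the
affine complement of the surface. The same expansion computes the very general
Picard number in any ample linear system of positive geometric genus.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the following theorem of Bruzzo and Grassi
\cite[Thm.~3.5]{BG}: if $X$ is a very general surface in an ample linear system
$|L|$ on a complete simplicial toric threefold $\var$, and its infinitesimal
period map $\gamma_2$ is surjective, then the Picard numbers $\rho(X)$ and
$\rho(\var)$ agree. We also reprove its main application
\cite[Thm.~3.8]{BG}, which says that they always agree when $\var$ is Fano and
$L$ is anticanonical. (``Very general'' will have an explicit meaning: the
equation of $X$ has algebraically independent coefficients over $\Q$.)

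For smooth threefolds, results of this kind come either from the monodromy of
Lefschetz pencils \cite{Mo} or from infinitesimal variations of Hodge structure
\cite{CGGH}. Bruzzo and Grassi carry the second method over to toric orbifolds.
They split off the primitive cohomology by the hard Lefschetz theorem, descend
the Gauss--Manin connection to a cover of the moduli space, prove an
infinitesimal Noether--Lefschetz theorem, and globalize it through Hodge loci.
For K3 surfaces they then check their hypothesis using the description of the
primitive cohomology by the Jacobian ring \cite{BC}, which rests on the
Bott--Steenbrink--Danilov vanishing theorem.

The K3 case also follows from the theorem of Ravindra and Srinivas on class
groups of normal threefolds \cite{RS}; see \cite[Prop.~3.2]{BGL}. That theorem
is proved by formal geometry on a resolution of singularities, and assumes
global generation of the adjoint sheaf. Ji's theorem \cite{Ji} has no such
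assumption, but requires $L$ to be at least a fourth power of a very ample
bundle.

We use none of this machinery. Our starting point is that a line bundle on $X$
extends to the nearby surfaces. The orthogonal complement of the
N\'eron--Severi group therefore contains the holomorphic 2-forms of all these
surfaces, and counting its dimension proves the criterion. For K3 surfaces we
bypass the criterion, so that the surjectivity of $\gamma_2$ is neither used
nor reproved in that case. The period of a line bundle vanishes identically
near $X$. Written as an integral on the affine variety $V=\var\setminus X$, it
has as Taylor coefficients the integrals of \emph{all} algebraic 3-forms on $V$
against one cohomology class. By de Rham's theorem that class is zero, and this
means that the Chern class of the bundle comes from $\var$.

Several of the ingredients are known. Spreading out a line bundle is the usual
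first step in algebraic proofs of the Noether--Lefschetz theorem
\cite{Jo,RS}, which, following Mohan Kumar and Srinivas, also work to all
orders. The one differentiation in our proof of the criterion is that of
\cite{CGGH,BG}. Writing periods as integrals on the complement is the method
of Griffiths \cite{Gr}. The result closest to our K3 argument is due to Huang,
Lian and Zhu \cite[\S2]{HLZ}, who show with $D$-modules that on a smooth
variety with very ample anticanonical bundle, a middle-dimensional homology
class of $V$ is determined by its period function.

Section \ref{background} collects the standard facts we need. In Section
\ref{Pic} we prove the criterion and then the theorem on K3 surfaces. A last
subsection, on which these proofs do not depend, extends the K3 argument to a
formula for $\rho(X)$ with no hypothesis on $\gamma_2$.

\section{Surfaces in complete simplicial toric threefolds}\label{background}

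Varieties are complex, and cohomology has complex coefficients unless
otherwise indicated. For a projective variety $Y$ we let
$\NS(Y)\subset H^2(Y)$ be the span of the Chern classes of line bundles, so
that $\rho(Y)=\dim\NS(Y)$.

\subsection{Notation and standard facts}
Let $\var$ be a complete simplicial toric threefold with character lattice $M$.
Let $L$ be an ample line bundle on it, with polytope $\Delta$, and put
$A=\Delta\cap M$. Then $L$ is globally generated, the monomials $x^m$ with
$m\in k\Delta\cap M$ form a basis of $H^0(L^k)$, and $H^2(\var)=\NS(\var)$; see
\cite{CLS}.

The variety $\var$ is an orbifold, covered by quotients of $\C^3$ by finite
groups. Differential forms on an orbifold are given by invariant forms in its
charts. We use the following facts \cite{Sa,St}. The theorems of Stokes and de
Rham, and Poincar\'e duality, hold as on a manifold. The sheaves $\Omega^p$ of
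holomorphic forms are coherent, and $\Omega^\bullet$ is a resolution of $\C$
(average the Poincar\'e lemma in a chart). The Chern class of a holomorphic
line bundle is represented by a $(1,1)$-form.

\subsection{Generic surfaces}\label{generic}
For $s\in H^0(L)$ let $X_s$ be its zero scheme. It is called
\emph{quasi-smooth} if its preimage in every chart is a smooth divisor; it is
then an orbifold.

\begin{defin}
A section $f=\sum_{m\in A}c_mx^m$, and the surface $X_f$, are \emph{generic} if
the $c_m$ are algebraically independent over $\Q$.
\end{defin}

A point of $|L|$ lying on none of the countably many hypersurfaces defined over
$\Q$ has a generic equation, so very general surfaces are generic. Generic
surfaces are quasi-smooth: the quasi-smooth sections form a Zariski open set
defined over $\Q$, which is nonempty by Bertini's theorem.

From now on $X=X_f$ is generic, $B\subset H^0(L)$ is a small ball centered at
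$f$, which we shrink when necessary, and $\mathscr X_B\subset\var\times B$ is
the family of the surfaces $X_s$, $s\in B$. This family is topologically
trivial, by Ehresmann's argument. Through the restriction isomorphisms
$H^2(\mathscr X_B)\simeq H^2(X_s)$ we identify every $H^2(X_s)$ with $H^2(X)$,
compatibly with the intersection forms.

\subsection{Cohomology of the complement}\label{complement}
Since $L$ is ample, $V=\var\setminus X$ is affine. By Cartan's Theorem B,
coherent analytic sheaves on an affine variety have no higher cohomology. So
$H^\bullet(V)$ is computed by the complex of global holomorphic forms. In
particular $H^4(V)=0$, and \emph{every class in $H^3(V)$ is represented by a
holomorphic 3-form}.

Poincar\'e duality gives $H^2_c(V)=0$ and $H^3_c(V)=H^3(V)^*$. With
$i\colon X\to\var$ the inclusion, the exact sequence of the pair reads
$$0\longrightarrow H^2(\var)\xrightarrow{\ i^*\ }H^2(X)
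\xrightarrow{\ \delta\ }H^3_c(V).$$
As $i^*H^2(\var)\subset\NS(X)$, we obtain
\begin{equation}\label{defect}
\rho(X)-\rho(\var)=\dim\delta(\NS(X))\ge 0 .
\end{equation}

\section{The Picard number of the generic surface}\label{Pic}

\subsection{The infinitesimal period map}
We recall the map that appears in the theorem. The groups $H^2(X_s)$ have Hodge
decompositions, and the subspace $H^{2,0}(X_s)\subset H^2(X)$ varies
holomorphically with $s\in B$ \cite{St}. Put
$PH^{1,1}(X)=H^{1,1}(X)/i^*H^2(\var)$. Given $g\in H^0(L)$ and
$\omega\in H^{2,0}(X)$, extend $\omega$ to a holomorphic family
$\omega_s\in H^{2,0}(X_s)$. The map
$$\gamma_2\colon H^0(L)\otimes H^{2,0}(X)\to PH^{1,1}(X)$$
sends $g\otimes\omega$ to the class of the $(1,1)$-component of
$\frac{d}{dt}\omega_{f+tg}\big|_{t=0}$.

In \cite{BG} the source is written $T_X\mathcal M_\beta\otimes PH^{2,0}(X)$.
Here the tangent space $T_X\mathcal M_\beta$ to the moduli space is a quotient
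of $H^0(L)$ through which $\gamma_2$ factors, and $PH^{2,0}(X)=H^{2,0}(X)$
because $H^2(\var)$ has type $(1,1)$. So the two maps have the same image.

\subsection{Picard number}
We prove the criterion in a quantitative form.

\begin{thm}\label{main}
For a generic surface $X$ in an ample linear system $|L|$ on a complete
simplicial toric threefold $\var$, one has
$$\rho(\var)\le\rho(X)\le\rho(\var)+\dim\coker\gamma_2 .$$
In particular, $\rho(X)=\rho(\var)$ when $\gamma_2$ is surjective.
\end{thm}

Genericity enters through one lemma.

\begin{lemma}\label{spread}
After shrinking $B$, every class in $\NS(X)$ lies in $\NS(X_s)$ for all
$s\in B$.
\end{lemma}

\begin{proof}
Since $\NS(X)$ is spanned by finitely many Chern classes, it suffices to extend
a given line bundle $E$ on $X$ to a holomorphic line bundle on $\mathscr X_B$.
The universal surface is defined over $\Q$. As $f$ is generic, we may identify
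its base with $\Spec\Q[c]$, where $\Q[c]\subset\C$ is the ring generated by the
$c_m$. The bundle $E$ is defined over some finitely generated $\Q[c]$-algebra
$R\subset\C$. By generic smoothness, after inverting a nonzero element of $R$
the dominant morphism $\Spec R\to\Spec\Q[c]$ is smooth. The inclusion
$R\subset\C$ is a complex point of $\Spec R$ lying over $f$, and the implicit
function theorem gives a local holomorphic section through it. Pulling back the
bundle along this section gives the extension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first inequality is \eqref{defect}. Let $W\subset H^2(X)$ be the orthogonal
of $\NS(X)$; by Poincar\'e duality it has codimension $\rho(X)$. Chern classes
have type $(1,1)$, so by Lemma \ref{spread} the fixed subspace $W$ contains
$H^{2,0}(X_s)$ and $H^{0,2}(X_s)$ for all $s\in B$. It therefore contains the
derivatives at $f$ of the families $\omega_s$, and their $(1,1)$-components as
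well. Hence $H^2(X)/(W+i^*H^2(\var))$ is a quotient of $\coker\gamma_2$, and
\[\rho(X)=\dim H^2(X)/W\le\rho(\var)+\dim\coker\gamma_2 .\qedhere\]
\end{proof}

\begin{remark}
It is enough that $\gamma_2$ be surjective for one quasi-smooth member of $|L|$.
It is then surjective for all nearby members, some of which are generic. Any
two generic equations are conjugate under an automorphism of $\C$, so all
generic surfaces have the same Picard number.
\end{remark}

\subsection{K3 surfaces}
We now use Lemma \ref{spread} to all orders. Consider the morphism
$$\phi\colon V\to\C^A,\qquad \phi_m=x^m/f .$$
If $\sigma\in H^0(\var,\Omega^3\otimes L)$, then $\sigma/s$ is a 3-form with at
most a simple pole along $X_s$. The next lemma holds for every ample $L$.

\begin{lemma}\label{moments}
Let $\alpha\in\NS(X)$ and $\sigma\in H^0(\var,\Omega^3\otimes L)$. Then
$\delta\alpha\in H^3(V)^*$ vanishes on the class of $p(\phi)\,\sigma/f$ for
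every entire function $p$ on $\C^A$.
\end{lemma}

\begin{proof}
Since $X$ is a retract of a neighborhood, $\alpha$ is the restriction of the
class of a closed 2-form defined near $X$. Multiplying by a cutoff function, we
get a smooth 2-form $a$ on $\var$ which is closed on a neighborhood $U$ of $X$
and represents $\alpha$ on $X$. The form $da$ has compact support in $V$ and
represents $\delta\alpha$.

Shrink $B$ so that $X_s\subset U$ for all $s\in B$. Then $a$ pulls back to a
closed form on $\mathscr X_B$, so it represents $\alpha$ on every $X_s$. Stokes'
theorem, applied outside a shrinking tube around $X_s$, gives the residue
formula
$$\int_V da\wedge\frac{\sigma}{s}
=\pm\,2\pi\sqrt{-1}\int_{X_s}a\wedge\Res\frac{\sigma}{s}\,.$$
(A partition of unity reduces this to the usual formula for a smooth divisor in
$\C^3$.) The residue is a holomorphic 2-form, while $a|_{X_s}$ is cohomologous
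to a $(1,1)$-form by Lemma \ref{spread}. So the right-hand side is zero.

Put $s=f-\sum t_mx^m$. For all small $t\in\C^A$ we get
$$0=\int_V da\wedge\frac{1}{1-\sum t_m\phi_m}\,\frac{\sigma}{f}
=\sum_{k\ge0}\int_V da\wedge\Big(\sum_{m\in A} t_m\phi_m\Big)^k\,
\frac{\sigma}{f}\,,$$
since the geometric series converges uniformly on the support of $da$. Every
coefficient of this power series in $t$ vanishes, which is the assertion when
$p$ is a monomial. The general case follows, because the Taylor series of $p$
converges uniformly on compact sets.
\end{proof}

As in \cite{BG}, to say that $\var$ is Fano means that $-K_\var$ is an ample
Cartier divisor.

\begin{thm}\label{K3}
If $\var$ is Fano, a generic surface $X\in|-K_\var|$ has $\rho(X)=\rho(\var)$.
\end{thm}

\begin{proof}
We first recall the well-known reason why $\phi$ is a closed embedding. The
origin is interior to $\Delta$, and each facet lies in a plane $\ell=1$, with
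$\ell\colon M\to\Z$ linear. Triangulate each facet using all its lattice
points. By Pick's formula each triangle is unimodular in its plane, so its
vertices $m_1,m_2,m_3$ form a basis of $M$. A lattice point $m\in k\Delta$ lies
in the cone over some triangle, so $m=\sum k_jm_j$ with integers $k_j\ge0$ and
$\sum k_j=\ell(m)\le k$. As $0\in A$, it follows that $m$ is a sum of $k$ points
of $A$. Thus the $\phi_m$ generate the coordinate ring
$\bigcup_kH^0(L^k)/f^k$ of $V$.

By Theorem B, every holomorphic function on $V$ is then of the form $p(\phi)$
with $p$ entire. Let $\sigma$ be a generator of $\Omega^3\otimes L\simeq\cO$.
The form $\sigma/f$ generates $\Omega^3$ on $V$, so every holomorphic 3-form on
$V$ is one of those in Lemma \ref{moments}. These represent all of $H^3(V)$, by
\S\ref{complement}. Hence $\delta(\NS(X))=0$, and we conclude by
\eqref{defect}.
\end{proof}

\subsection{Other ample linear systems}
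The last proof can be adapted to the case where $\sigma$ has zeros and $\phi$ is
not an embedding. Let $M'\subset M$ be the subgroup generated by the differences
of points of $A$, and let $G=\operatorname{Hom}(M/M',\C^*)$, a finite subgroup
of the torus.

We need two more toric facts \cite{CLS}: $H^1(\var,\Omega^3)=0$, and the forms
$\sigma/s$ are the linear combinations of
$$\frac{x^m}{s}\,\frac{dx_1\wedge dx_2\wedge dx_3}{x_1x_2x_3},
\qquad m\in A\text{ interior to }\Delta .$$
An element of $G$ multiplies all the $x^m$, $m\in A$, by the same scalar. So it
preserves each $X_s$, and fixes $\phi$ and the forms $\sigma/s$. The vanishing
of $H^1(\var,\Omega^3)$ says that every holomorphic 2-form on $X_s$ is the
residue of some $\sigma/s$. Hence $G$ acts trivially on $H^{2,0}(X_s)$. It acts
trivially on $H^2(\var)$ too, since the torus is connected.

\begin{thm}\label{formula}
If $\Delta$ has an interior lattice point and $X\in|L|$ is generic, then
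$$\rho(X)=\rho(\var)+\dim H^2(X)-\dim H^2(X)^G .$$
In particular, $\rho(X)=\rho(\var)$ if moreover $M'=M$.
\end{thm}

\begin{proof}
The kernel of averaging over $G$ on $H^2(X)$ is defined over $\Q$ and has type
$(1,1)$. It lies in $\NS(X)$ by the Lefschetz $(1,1)$ theorem, which holds for
$X$ since $H^2(X,\cO)=H^{0,2}(X)$ \cite{St}. It remains to show that
$\delta\alpha=0$ for $\alpha\in\NS(X)^G$.

Fix $\sigma\ne0$. The map $\phi$ is finite, because $L$ is ample and globally
generated. So the $G$-invariant algebraic 3-forms on $V$ have finitely many
generators $\theta_1,\dots,\theta_r$ over the ring $\C[\phi]\subset\C[V]$
generated by the $\phi_m$. By Theorem B, the surjection
$\cO^r\to(\phi_*\Omega^3)^G$ on $\C^A$ is onto on holomorphic sections. Thus
every $G$-invariant holomorphic 3-form on $V$ equals $\sum p_j(\phi)\theta_j$
with $p_j$ entire.

The field of $G$-invariant rational functions is generated by the monomials
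$x^{m-m'}=\phi_m/\phi_{m'}$, so it is the fraction field of $\C[\phi]$. Clearing
denominators, we find $0\ne h\in\C[\phi]$ such that
$h\theta_j\in\C[\phi]\,\sigma/f$ for all $j$. By Lemma \ref{moments},
$\delta\alpha$ vanishes on $h\theta$ for every $G$-invariant holomorphic 3-form
$\theta$. Since $\delta\alpha$ and $h$ are $G$-invariant, averaging gives the
same for every holomorphic 3-form $\theta$.

Finally, the forms $h\theta$ represent all of $H^3(V)$. Let $Z=\{h=0\}$, and let
$j\colon V\setminus Z\to V$ be the inclusion. Consider the subcomplex
$$\mathscr K^\bullet=[\,h^4\cO\to h^3\Omega^1\to h^2\Omega^2\to h\Omega^3\,]$$
of $\Omega^\bullet$, of a kind familiar from \cite{HL}. The inclusion
$j_!\C\to\Omega^\bullet$ factors through $\mathscr K^\bullet$, so the natural
map $H^3(V,Z)\to H^3(V)$ factors through $\mathbb H^3(V,\mathscr K^\bullet)$.
This map is onto: an affine variety has no cohomology above its dimension
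\cite[\S3.1]{La}, so $H^3(Z)=0$. By Theorem B, every class in
$\mathbb H^3(V,\mathscr K^\bullet)$ is represented by a form $h\theta$. Hence
$\delta\alpha=0$.
\end{proof}

\begin{remark}
This explains the role of the hypothesis of Bruzzo and Grassi, and gives a
second proof of their criterion. As $H^{2,0}(X_s)\subset H^2(X)^G$ for all
$s\in B$, the group $G$ acts trivially on the image of $\gamma_2$. If $\gamma_2$
is surjective, then $H^2(X)^G=H^2(X)$, and Theorem \ref{formula} gives
$\rho(X)=\rho(\var)$ when $\Delta$ has an interior lattice point. When it has
none, $H^{2,0}(X)=0$, and surjectivity just says that $H^2(X)=i^*H^2(\var)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BC} V.~V.~Batyrev and D.~A.~Cox, \emph{On the Hodge structure of
projective hypersurfaces in toric varieties}, Duke Math. J. 75 (1994),
293--338.

\bibitem{BG} U.~Bruzzo and A.~Grassi, \emph{Picard group of hypersurfaces in
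toric 3-folds}, Internat. J. Math. 23 (2012), 1250028; arXiv:1011.1003.

\bibitem{BGL} U.~Bruzzo, A.~Grassi and A.~F.~Lopez, \emph{Existence and density
of general components of the Noether--Lefschetz locus on normal threefolds},
arXiv:1706.02081.

\bibitem{CGGH} J.~Carlson, M.~Green, P.~Griffiths and J.~Harris,
\emph{Infinitesimal variations of Hodge structure (I)}, Compositio Math. 50
(1983), 109--205.

\bibitem{CLS} D.~A.~Cox, J.~B.~Little and H.~K.~Schenck, \emph{Toric
varieties}, Grad. Stud. Math. 124, Amer. Math. Soc., 2011.

\bibitem{Gr} P.~Griffiths, \emph{On the periods of certain rational integrals
I, II}, Ann. of Math. 90 (1969), 460--541.

\bibitem{HL} M.~Herrera and D.~Lieberman, \emph{Duality and the de Rham
cohomology of infinitesimal neighborhoods}, Invent. Math. 13 (1971), 97--124.

\bibitem{HLZ} A.~Huang, B.~H.~Lian and X.~Zhu, \emph{Period integrals and the
Riemann--Hilbert correspondence}, J. Differential Geom. 104 (2016), 325--369;
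arXiv:1303.2560.

\bibitem{Ji} L.~Ji, \emph{The Noether--Lefschetz theorem in arbitrary
characteristic}, arXiv:2107.12962.

\bibitem{Jo} K.~Joshi, \emph{A Noether--Lefschetz theorem and applications},
J. Algebraic Geom. 4 (1995), 105--135.

\bibitem{La} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I},
Springer, 2004.

\bibitem{Mo} B.~G.~Moishezon, \emph{Algebraic homology classes on algebraic
varieties}, Izv. Akad. Nauk SSSR Ser. Mat. 31 (1967), 225--268.

\bibitem{RS} G.~V.~Ravindra and V.~Srinivas, \emph{The Noether--Lefschetz
theorem for the divisor class group}, J. Algebra 322 (2009), 3373--3391.

\bibitem{Sa} I.~Satake, \emph{On a generalization of the notion of manifold},
Proc. Nat. Acad. Sci. U.S.A. 42 (1956), 359--363.

\bibitem{St} J.~H.~M.~Steenbrink, \emph{Mixed Hodge structure on the vanishing
cohomology}, in Real and complex singularities (Oslo, 1976), Sijthoff and
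Noordhoff, 1977, 525--563.

\end{thebibliography}
\end{document}
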